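\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{geometry}
\usepackage{hyperref}
\usepackage{amsthm,amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{clm}{Claim}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\def\Remark{\par\noindent{\sl Remark\/}:\enspace}
\def\NP{\mbox{\bf NP}}
\def\LP{\mbox{\tt LP}}
\newcommand{\E}{\mathbb{E}}

\begin{document}
\title{Rectangle Stabbing with Hard Capacities}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Given axis-parallel rectangles and a set of horizontal and vertical lines, we wish to choose as few lines as possible and assign every rectangle to a chosen line that crosses it. Each line can be chosen only once, and its capacity limits the number of rectangles assigned to it. We give the first constant-factor approximation for this problem; earlier algorithms either lose a logarithmic factor or use lines twice. In $d$ dimensions the ratio is $4d+4$, and with randomization it is $2d+O(\log d)$. For equal capacities it is $d+O(\log d)$, which is optimal up to the lower-order term.
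\end{abstract}

\section{Introduction}
Many covering problems become much harder when a chosen set can serve only a limited number of elements. If the capacities are \emph{soft}, an overloaded set can be bought again. If they are \emph{hard}, the excess must go to other sets, and these may be full as well. Hard capacities arise whenever the resource is unique, as a time-slot on a machine is.

We study hard capacities in \emph{rectangle stabbing}. The input is a set of $n$ axis-parallel boxes in $\mathbb{R}^d$ and a set of hyperplanes, each orthogonal to a coordinate axis. We call the hyperplanes \emph{lines} in every dimension. Each line has a capacity. We must open a minimum number of lines and assign each box to an open line that meets it, without exceeding any capacity.

Without capacities the problem is well understood. Gaur, Ibaraki and Krishnamurti~\cite{GIK} gave a $d$-approximation. Elbassioni, Gajjala and Ray~\cite{EGR} recently proved that for every fixed $d\ge2$ and $\epsilon>0$ it is \NP-hard to achieve $d-\epsilon$. The capacitated problem was studied by Even, Levi, Rawitz, Schieber, Shahar and Sviridenko~\cite{Even}. They solved the case $d=1$ exactly and gave a $3d$-approximation for soft capacities. For hard capacities they obtained a bicriteria result, with cost within $4d$ of the optimum and up to two copies of each line.

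This left open whether a constant ratio is possible when hard capacities are respected. To our knowledge the best guarantee, even in the plane, has remained the logarithmic one of Wolsey's greedy algorithm~\cite{Wolsey}. There are two difficulties. First, the usual rounding sends each box to its best direction and multiplies the fractional solution by $d$. A line that is already fully open cannot absorb this increase. Secondly, the algorithms for vertex cover with hard capacities~\cite{CN,CGW,Kao,Wong} rely on an edge having few endpoints, so that one of them has a large fractional value. A box may be spread over any number of lines, each with a tiny value.

\subsection{Our Contribution}
We start from the rounding method that Antoniadis, Garg, Kumar and Kumar~\cite{AGKK} devised for power-down scheduling. They arrange a fractional solution in time order and deal it out round-robin, so that each integral solution receives its share of every window up to an error of one. They then repair the resulting shortfall in a flow network. We deal out the lines in the same way, and the error is again confined to the ends of intervals. Their repair pays for each missing unit of flow, which here could cost one line per box. Our repair instead pays for each line that is in danger of being overloaded. Such lines have large fractional values, so there are few of them.

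Throughout, \LP\ is the optimum of the natural linear relaxation. Section~\ref{sec:soft} introduces the layout on soft capacities, where it improves the ratio $3d$.
\begin{theorem}\label{th:soft}
For soft capacities and unit demands there is a polynomial time algorithm that opens at most $(2d+1)\LP$ copies of lines.
\end{theorem}

In Section~\ref{sec:skeleton} we reduce the problem with hard capacities to a small system of covering constraints. We solve this system in Section~\ref{sec:constant} and obtain our main result, which in the plane is a $12$-approximation.
\begin{theorem}\label{th:main}
For hard capacities there is a deterministic polynomial time algorithm that opens at most $(4d+4)\LP$ lines.
\end{theorem}

In Section~\ref{sec:random} we reduce the cost of the repair from $O(d)\LP$ to $O(\log d)\LP$.
\begin{theorem}\label{th:random}
For hard capacities and $d\ge 2$ there is a randomized polynomial time algorithm that always returns a feasible solution and opens at most $(2d+O(\log d))\LP$ lines in expectation. If all capacities are equal, the bound is $(d+O(\log d))\LP$.
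\end{theorem}

The uncapacitated problem is the case in which all capacities equal $n$. By~\cite{EGR}, the best possible ratio for equal hard capacities is therefore $(1+o(1))d$. For arbitrary capacities our ratio is within a factor $2+o(1)$ of the best possible, and we do not close this gap.

Theorems~\ref{th:main} and~\ref{th:random} hold in the more general model of Section~\ref{sec:prelim}, where a box is any union of $d$ intervals and may demand several distinct lines. In the Appendix we show that in this model the integrality gap for arbitrary capacities is at least $4d/3$.

\subsection{Further Related Work}
Chuzhoy and Naor~\cite{CN} gave the first constant approximation for vertex cover with hard capacities. They also showed that the version with vertex costs is as hard as set cover. The same is true of stabbing in the plane~\cite{Even}, which is why we consider unit costs. For hypergraphs with edges of size at most $d$, Cheung, Goemans and Wong~\cite{CGW} obtained the ratio $2d$, and Kao~\cite{Kao} and Wong~\cite{Wong} obtained $d$. This is the special case of our model in which demands are one and every interval is a single line.

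We borrow several ideas from these papers. Representing a group of consecutive lines by its line of largest capacity follows~\cite{Even}. Opening further sets to relieve those that are fully open goes back to~\cite{CN}, and bounding their number through an extreme point is from~\cite{CGW}. Section~\ref{sec:random} samples at random and then repairs each constraint separately, as is done in~\cite{CN} and, for multiple submodular constraints, by Chekuri et al.~\cite{CIQVZ}.

Our model also contains \emph{active time} scheduling~\cite{CGK}. There the lines are time-slots, a capacity bounds the number of jobs in a slot, and the number of slots used is to be minimized. With one window per job and equal capacities a $2$-approximation is known~\cite{CKM}. With several windows the problem is \NP-hard even for unit jobs~\cite{CGK}, and Wolsey's algorithm gives a logarithmic ratio. Theorem~\ref{th:main} gives an $O(d)$-approximation for jobs with $d$ windows, arbitrary processing times and slot-dependent capacities, in time polynomial in the number of jobs and slots.

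\section{Preliminaries}\label{sec:prelim}
We are given an ordered set of lines, where line $\ell$ has a non-negative integer capacity $c_\ell$. An \emph{interval} is a set of consecutive lines. There are $n$ \emph{clients}. Client $j$ has an integer demand $b_j\ge1$ and a set $N_j$ of lines which is a union of at most $d$ intervals. A set of open lines is \emph{feasible} if every client $j$ can be assigned to $b_j$ distinct open lines of $N_j$ so that no line $\ell$ receives more than $c_\ell$ clients. We assume that the set of all lines is feasible.

To obtain rectangle stabbing, sort the lines by direction and then by coordinate, and let $b_j=1$. The lines that meet a box form at most one interval in each direction.

An assignment is a flow in a network with an edge of capacity $b_j$ from the source to client $j$, unit edges from $j$ to the open lines of $N_j$, and an edge of capacity $c_\ell$ from $\ell$ to the sink. All capacities are integers, so it suffices to exhibit a \emph{fractional} assignment. We use the following relaxation, in which $y_{j\ell}=0$ for $\ell\notin N_j$.
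\[
\begin{array}{rrcll}
\mbox{minimize} & \sum_\ell x_\ell \\[2pt]
\mbox{subject to} & \sum_{\ell} y_{j\ell} & = & b_j & \mbox{for all } j\\[2pt]
 & \sum_j y_{j\ell} & \le & c_\ell x_\ell & \mbox{for all } \ell\\[2pt]
 & 0\ \le\ y_{j\ell} & \le & x_\ell\ \le\ 1 & \mbox{for all } j,\ell
\end{array}
\]
For soft capacities we omit the constraints $x_\ell\le1$. Fix an optimum solution $(x,y)$ and discard the lines with $x_\ell=0$. We write $x(W)=\sum_{\ell\in W}x_\ell$ and $\rho_{j\ell}=y_{j\ell}/x_\ell$. Then
\begin{equation}\label{eq:rho}
0\le\rho_{j\ell}\le1\qquad\mbox{and}\qquad\sum_j\rho_{j\ell}\le c_\ell .
\end{equation}

\section{A $(2d+1)$-approximation for soft capacities}\label{sec:soft}

{\bf Laying out the lines}: Let $W$ be a set of lines and $D$ a positive integer. Place the lines of $W$, in their order, as consecutive half-open \emph{segments} $\sigma_\ell$ of length $x_\ell$ that partition $[0,x(W))$. We think of the \emph{work} $y_{j\ell}$ as spread over $\sigma_\ell$ with density $\rho_{j\ell}$. The segments of the lines in $N_j\cap W$ form a set $\Sigma_j$, which is a union of at most $d$ real intervals.

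The \emph{blocks} are the sets $B_i=[(i-1)/D,\,i/D)$ for $1\le i\le\lceil Dx(W)\rceil$. A block is \emph{full} if it lies in $[0,x(W))$, so there are at most $Dx(W)$ full blocks. The \emph{head} of a full block is a line of largest capacity among those whose segments meet the block.

A block is an \emph{inner} block of client $j$ if it is contained in $\Sigma_j$. It is a \emph{boundary} block of $j$ if it meets $\Sigma_j$ and is not inner. An inner block of $j$ is full, and its head belongs to $N_j$.

\Remark If we cut the segments into tiny equal pieces and deal them round-robin as in~\cite{AGKK}, then a block is one round of the deal. Each solution takes the lines under a shifted lattice of spacing $1/D$, one from every full block, and the solutions average to $Dx$ on $W$.

\begin{clm}\label{cl:boundary}
Every client has at most $2d$ boundary blocks, and at most $2d/D$ of its work lies in them.
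\end{clm}
\begin{proof}
A real interval contains every block that it meets, except possibly the first and the last. By~(\ref{eq:rho}), a block holds at most $1/D$ of the work of any one client.
\end{proof}

{\bf Opening the heads}: Suppose that capacities are soft and $b_j=1$. Let $W$ be the set of all lines and $D=2d+1$. For each full block open a separate copy of its head. This opens at most $D\cdot\LP$ copies.

By Claim~\ref{cl:boundary}, each client has at least $1/D$ of its work in inner blocks. Move this work to the copies opened for those blocks, and scale it by a factor of at most $D$ so that it sums to one. By~(\ref{eq:rho}), a block with head $s$ holds at most $c_s/D$ work in total. Its copy therefore receives at most $c_s$. This proves Theorem~\ref{th:soft}.

\section{Skeletons and Relief}\label{sec:skeleton}
From now on capacities are hard. Let $g\in\{d,2d\}$, let $k\ge2$ be an integer to be chosen later, and put $D=g+k$. A line is \emph{big} if $x_\ell\ge1/D$ and \emph{small} otherwise. Let $U$ and $W$ be the sets of big and small lines. We open all of $U$ and lay out only $W$. The segment of a small line meets at most two blocks.

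Our first step opens a few small lines which, together with $U$, take all but less than one unit of the work of each client.

\begin{definition}
A \emph{skeleton} consists of a set $S\subseteq W$ with $|S|\le Dx(W)$, amounts $\hat y_{js}\in[0,1]$ for $s\in U\cup S$, and \emph{leftovers} $\tilde y_{j\ell}\in[0,y_{j\ell}]$ for $\ell\in V=W\setminus S$. These vanish outside $N_j$ and satisfy the following.
\begin{enumerate}
\item The total leftover $p_j=\sum_{\ell\in V}\tilde y_{j\ell}$ is at most $g/D$, and $\sum_s\hat y_{js}=b_j-p_j$.
\item $\sum_j\hat y_{ju}\le c_ux_u$ for $u\in U$, and $\sum_j\hat y_{js}\le2c_s/D$ for $s\in S$.
\end{enumerate}
\end{definition}

\begin{lemma}\label{le:skeleton}
A skeleton can be found in polynomial time for $g=2d$. If all capacities are equal, one can be found for $g=d$.
\end{lemma}
\begin{proof}
In both cases the work on big lines and on lines of $S$ stays where it is.

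For $g=2d$, let $S$ be the set of heads. Consider the work of client $j$ on the segments of $V$. The part in an inner block of $j$ is moved to the head of that block. The part in boundary blocks is the leftover, so $p_j\le2d/D$ by Claim~\ref{cl:boundary}. All the work that a head $s$ now holds comes from the at most two blocks that meet $\sigma_s$, and from lines of capacity at most $c_s$. By~(\ref{eq:rho}) it is at most $2c_s/D$ in total and at most $2/D\le1$ for any one client.

For equal capacities, let $S$ be one solution of the round-robin deal, namely the lines whose segments contain a point $i/D$ with $i\ge1$ an integer. Then $|S|\le Dx(W)$. Split $N_j\cap W$ into at most $d$ disjoint runs of consecutive lines of $W$. If a run contains no line of $S$, its segments have total length at most $1/D$, and we declare its work leftover. Thus $p_j\le d/D$. If a run contains a line of $S$, then for each line of $V$ in the run, the preceding or the following line of $S$ is also in the run, and we move the work there. The line of $S$ whose segment contains $i/D$ then holds only work from $[(i-1)/D,(i+1)/D]$. The same bounds follow from~(\ref{eq:rho}).
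\end{proof}

{\bf Absorbing the leftover}: We will open further lines of $V$. They may serve client $j$ by less than $p_j$ or by more, and the lines of $U\cup S$ must make up the difference. The next claim says in what proportions they do so. Note that
\begin{equation}\label{eq:slack}
1-p_j\ \ge\ k/D\ >\ 0 .
\end{equation}

\begin{clm}\label{cl:theta}
For each client $j$ we can compute $\theta_{js}\ge0$, $s\in U\cup S$, such that
\[
\sum_s\theta_{js}=1,\qquad(1-p_j)\,\theta_{js}\le\hat y_{js},\qquad p_j\,\theta_{js}\le1-\hat y_{js}.
\]
\end{clm}
\begin{proof}
We drop the index $j$. If $p=0$, take $\theta_s=\hat y_s/b$. Otherwise let
\[
\tau_s=\min\{\hat y_s/(1-p),\ (1-\hat y_s)/p\}.
\]
It suffices to show that $\sum_s\tau_s\ge1$, since we can then normalize $\tau$. Let $A=\{s:\hat y_s>1-p\}$, $\alpha=\sum_{s\in A}(1-\hat y_s)$ and $\beta=\sum_{s\notin A}\hat y_s$. Then
\[
\sum_s\tau_s=\frac{\alpha}{p}+\frac{\beta}{1-p}\qquad\mbox{and}\qquad\beta-\alpha=(b-|A|)-p .
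\]
If the integer $b-|A|$ is positive then $\beta\ge1-p$, and otherwise $\alpha\ge p$.
\end{proof}

Call a line $u$ \emph{heavy} if $x_u>k/D$, and let $h$ be the number of heavy lines. Heavy lines are big. They are the only lines for which we need a constraint.

\begin{definition}
A \emph{relief} is a set $R\subseteq V$ with amounts $w_{j\ell}\ge0$, which vanish unless $\ell\in R\cap N_j$, such that
\begin{enumerate}
\item $r_j=\sum_\ell w_{j\ell}\le1$ for every client $j$, and $\sum_jw_{j\ell}\le c_\ell$ for every $\ell\in R$;
\item for every heavy line $u$,
\begin{equation}\label{eq:heavy}
\sum_j\theta_{ju}\,r_j\ \ge\ \sum_j\theta_{ju}\,p_j .
\end{equation}
\end{enumerate}
\end{definition}

\begin{lemma}\label{le:complete}
If $R$ is a relief then $U\cup S\cup R$ is feasible.
\end{lemma}
\begin{proof}
Assign $w_{j\ell}$ of client $j$ to each $\ell\in R$, and assign
\[
y'_{js}=\hat y_{js}+(p_j-r_j)\,\theta_{js}
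\]
to each $s\in U\cup S$. The total for client $j$ is $r_j+(b_j-p_j)+(p_j-r_j)=b_j$. The lines of $R$ respect their capacities, and $w_{j\ell}\le r_j\le1$. Since $0\le r_j\le1$, Claim~\ref{cl:theta} gives
\[
0\ \le\ y'_{js}\ \le\ \min\{1,\ \hat y_{js}/(1-p_j)\}.
\]
In particular $y'_{js}=0$ for $s\notin N_j$. By~(\ref{eq:slack}), the load of any line of $U\cup S$ is at most $D/k$ times its load under $\hat y$.

A line $s\in S$ therefore has load at most $2c_s/k\le c_s$. A big line $u$ that is not heavy has load at most $c_ux_uD/k\le c_u$. By~(\ref{eq:heavy}), a heavy line $u$ has load at most $\sum_j\hat y_{ju}\le c_u$.
\end{proof}

\section{A Constant Approximation for Hard Capacities}\label{sec:constant}
Let $g=2d$ and $k=2$, so that $D=2d+2$, and take the skeleton of heads from Lemma~\ref{le:skeleton}. If $h=0$ then the empty set is a relief, and we open $|U|+|S|\le D\cdot\LP$ lines. So assume $h\ge1$.

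The leftovers are a relief whose support may be very large. We let each block redistribute its length among its lines. A client has few boundary blocks, so no redistribution can make $r_j$ exceed one, and the conditions that remain are linear.

{\bf Redistributing within blocks}: For every block $B_i$ and every $\ell\in V$ whose segment meets $B_i$, introduce a variable $z_{i\ell}\ge0$. Define
\[
w_{j\ell}=\rho_{j\ell}\sum_{i:\ B_i\text{ is a boundary block of }j}z_{i\ell}.
\]
Let $Z$ be the polytope of all $z\ge0$ that satisfy the $h$ constraints~(\ref{eq:heavy}) and
\begin{equation}\label{eq:block}
\sum_\ell z_{i\ell}\le1/D\qquad\mbox{for every block }B_i .
\end{equation}

\begin{clm}\label{cl:polytope}
The polytope $Z$ is non-empty. For every $z\in Z$, the lines with a non-zero variable form a relief.
\end{clm}
\begin{proof}
Let $z_{i\ell}$ be the length of $\sigma_\ell\cap B_i$. This satisfies~(\ref{eq:block}) and gives $w=\tilde y$. Hence $r_j=p_j$ for all $j$, and~(\ref{eq:heavy}) holds.

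Now take any $z\in Z$. By~(\ref{eq:rho}), (\ref{eq:block}) and Claim~\ref{cl:boundary} we have $r_j\le2d/D<1$. A line $\ell$ has variables in at most two blocks, so $\sum_jw_{j\ell}\le2c_\ell/D\le c_\ell$.
\end{proof}

{\bf Counting the lines}: Compute a vertex of $Z$ and let $R$ be the corresponding relief. Apart from non-negativity, $Z$ has $\lceil Dx(W)\rceil+h$ constraints, so a vertex has at most this many non-zero coordinates. Since $h\ge1$,
\[
|U|+|S|+|R|\ \le\ |U|+2Dx(W)+1+h\ \le\ |U|+2h+2Dx(W).
\]
A big line $u$ that is not heavy contributes $1\le Dx_u$ to $|U|+2h$. A heavy line contributes $3<2Dx_u$, because $Dx_u>2$. We therefore open at most $2D(x(U)+x(W))=(4d+4)\LP$ lines. They are feasible by Lemma~\ref{le:complete}. This proves Theorem~\ref{th:main}.

\section{Reducing the Cost of the Relief}\label{sec:random}
The relief of Section~\ref{sec:constant} spends a line on every block in order to keep the constraints linear. We now work with submodular constraints instead, which allows a much sparser choice.

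We use the following tail bound~\cite{CVZ,Vondrak}. Let $f$ be a monotone submodular function with $f(\varnothing)=0$ and all marginal values at most $1$. Let $X$ be a random set whose elements are chosen independently, and let $m=\E f(X)$. Then for $0<\delta<1$,
\begin{equation}\label{eq:tail}
\Pr[f(X)\le(1-\delta)m]\ \le\ e^{-\delta^2m/2}.
\end{equation}
In this section $X\subseteq V$ contains each line $\ell$ independently with probability $x_\ell$. The next lemma says that a sample which is good on average can be made good with certainty by adding a constant number of lines in expectation.

\begin{lemma}\label{le:greedy}
Let $G$ be a monotone submodular function on $V$ with $G(\varnothing)=0$, and let $\E\,G(X)\ge\mu>0$. Order $V$ greedily, always taking next a line of largest marginal value, and let $Y_i$ be the set of the first $i$ lines. Let $T$ be the least $i\ge0$ with $G(X\cup Y_i)\ge\mu/2$. Then $\E\,T\le9$.
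\end{lemma}
\begin{proof}
The index $T$ exists because $G(V)\ge\mu$. We show that $\Pr[T>i]\le e^{-i/8}$ for $1\le i\le|V|$. If $G(Y_i)\ge\mu/2$, this probability is zero.

Otherwise, the greedy increments are non-increasing, so every line has marginal value at most $G(Y_i)/i$ with respect to $Y_i$. This is less than $M=\mu/(2i)$. Hence~(\ref{eq:tail}) applies to the function $f(Y)=(G(Y\cup Y_i)-G(Y_i))/M$, whose mean is
\[
m\ \ge\ (\mu-G(Y_i))/M\ >\ i .
\]
If $T>i$ then $f(X)<(\mu/2-G(Y_i))/M\le m/2$. This has probability at most $e^{-m/8}\le e^{-i/8}$. Summing over $i$ gives $\E\,T\le1/(1-e^{-1/8})<9$.
\end{proof}

Let $g=2d$, or $g=d$ if the capacities are equal. Set
\[
t=\lceil4\ln(2g+2)\rceil,\qquad k=9t+1,\qquad D=g+k,
\]
and take the skeleton of Lemma~\ref{le:skeleton}.

{\bf Measuring progress}: For $\ell\in V$ let $\lambda_{j\ell}=\tilde y_{j\ell}/x_\ell$. Then $\lambda_{j\ell}\le\rho_{j\ell}$ and $p_j=\sum_{\ell\in V}x_\ell\lambda_{j\ell}$. For $R\subseteq V$ and a heavy line $u$, define
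\[
q_j(R)=\prod_{\ell\in R}(1-\lambda_{j\ell}),\qquad
\Delta_u(R)=\sum_j\theta_{ju}\bigl(q_j(R)-(1-p_j)^2\bigr),\qquad
P_u=\sum_j\theta_{ju}\,p_j .
\]
The function $\Delta_u$ is non-increasing in $R$, and $\Delta_u(\varnothing)=\sum_j\theta_{ju}p_j(2-p_j)\le2P_u$.

\begin{clm}\label{cl:target}
If $\Delta_u(R)\le(k/D)P_u$ for every heavy line $u$, then $R$ is a relief.
\end{clm}
\begin{proof}
Start with one unit for client $j$, go through the lines of $R$ in order, and let $\ell$ take a fraction $\lambda_{j\ell}$ of what remains. This defines $w_{j\ell}\le\lambda_{j\ell}$ with $r_j=1-q_j(R)\le1$. The capacities hold by~(\ref{eq:rho}). By~(\ref{eq:slack}),
\[
\sum_j\theta_{ju}(r_j-p_j)\ =\ \sum_j\theta_{ju}\,p_j(1-p_j)-\Delta_u(R)\ \ge\ (k/D)P_u-\Delta_u(R)\ \ge\ 0 .\qedhere
\]
\end{proof}

\begin{clm}\label{cl:half}
For every $R\subseteq V$ and every heavy line $u$, $\E\,\Delta_u(R\cup X)\le\Delta_u(R)/2$.
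\end{clm}
\begin{proof}
Fix a client $j$ and write $q=q_j(R)$. Split $p_j=\alpha+\beta$, where $\alpha=\sum_{\ell\in V\setminus R}x_\ell\lambda_{j\ell}$ and $\beta=\sum_{\ell\in R}x_\ell\lambda_{j\ell}$. By independence and $e^{-\alpha}\le1-\alpha+\alpha^2/2$,
\[
\E\,q_j(R\cup X)\ =\ q\prod_{\ell\in V\setminus R}(1-x_\ell\lambda_{j\ell})\ \le\ qe^{-\alpha}\ \le\ \tfrac12\bigl(q+q(1-\alpha)^2\bigr).
\]
The lines of $R$ are small, so $q\le\exp(-\sum_{\ell\in R}\lambda_{j\ell})\le e^{-D\beta}$. By~(\ref{eq:slack}) and $k\ge2$,
\[
\frac{1-\alpha}{1-p_j}\ =\ 1+\frac{\beta}{1-p_j}\ \le\ e^{D\beta/k}\ \le\ e^{D\beta/2}.
\]
Hence $q(1-\alpha)^2\le(1-p_j)^2$, and so
\[
\E\,q_j(R\cup X)-(1-p_j)^2\ \le\ \tfrac12\bigl(q-(1-p_j)^2\bigr).
\]
Multiply by $\theta_{ju}$ and sum over $j$.
\end{proof}

{\bf Sampling and repairing}: Start with $R=\varnothing$ and perform $t$ rounds. In each round draw a fresh sample $X$. For every heavy line $u$ with $\Delta_u(R)>0$, consider
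\[
G_u(Y)=\Delta_u(R)-\Delta_u(R\cup Y).
\]
The marginal value of a line $\ell\notin R\cup Y$ is $\sum_j\theta_{ju}\,q_j(R\cup Y)\,\lambda_{j\ell}$, and that of any other line is zero. These values are non-negative and do not increase with $Y$, so $G_u$ is monotone and submodular. By Claim~\ref{cl:half}, Lemma~\ref{le:greedy} applies to $G_u$ with $\mu=\Delta_u(R)/2$, and it yields a greedy prefix for $u$. At the end of the round, add $X$ and all these prefixes to $R$.

Each round reduces every positive $\Delta_u$ to at most $3/4$ of its value, whatever the sample is. A non-positive $\Delta_u$ stays non-positive. After $t$ rounds,
\[
\Delta_u(R)\ \le\ (3/4)^t\cdot2P_u\ \le\ 2e^{-t/4}P_u\ \le\ \frac{P_u}{g+1}\ \le\ \frac kD\,P_u .
\]
By Claim~\ref{cl:target} and Lemma~\ref{le:complete}, the set $U\cup S\cup R$ is always feasible. All steps take polynomial time.

{\bf Counting the lines}: Conditioned on the earlier rounds, a round adds at most $x(W)+9h$ lines in expectation. The expected number of open lines is thus at most
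\[
|U|+9th+(D+t)\,x(W).
\]
A big line $u$ that is not heavy contributes $1\le Dx_u$ to $|U|+9th$. A heavy line contributes $1+9t=k<Dx_u$. The total is at most
\[
(D+t)\,\LP\ =\ (g+10t+1)\,\LP\ =\ (g+O(\log g))\,\LP .
\]
This proves Theorem~\ref{th:random}.

\section{Conclusions}
Rectangle stabbing with hard capacities has an $O(d)$-approximation. When the capacities are equal, they affect only the lower-order term of the best possible ratio. Two gaps remain. For arbitrary capacities the leading constant lies between $1$ and $2$, and in the plane the best ratio lies between $2$ and $12$. Section~\ref{sec:random} uses the order of the lines only through the skeleton, so it applies to any set system for which a skeleton can be found.

\appendix
\section*{Appendix}
\section{Integrality Gap Example}
We show that for unions of $d$ intervals and arbitrary capacities, the relaxation has integrality gap at least $4d/3$.

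Take $q\ge2d$ disjoint triples of consecutive lines. Each triple has two \emph{outer} lines and a \emph{middle} line. A \emph{pair} consists of the middle line and one outer line of a triple. All demands are one, and there are two kinds of clients.
\begin{enumerate}
\item For every choice of $d$ triples and of one pair from each, there is a client that can use exactly these pairs. Let $C$ be the number of such clients.
\item For every choice of $d$ triples, there are $dC+1$ clients that can use all lines of these triples.
\end{enumerate}
Middle lines have capacity $C$, and outer lines have capacity $n$.

Set $x_\ell=1/(2d)$ for every line. Spread each client of the first kind evenly over its $2d$ lines, and each client of the second kind evenly over its $2d$ outer lines. This is a fractional solution of value $3q/(2d)$.

Now consider a feasible set of open lines. Fewer than $d$ triples have both outer lines closed, since $d$ middle lines cannot serve $dC+1$ clients. Fewer than $d$ triples contain a closed pair, since otherwise a client of the first kind has no open line. Every remaining triple has at least two open lines. So at least $2(q-2d+2)$ lines are open, and the ratio to the fractional value tends to $4d/3$ as $q$ grows.
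\end{document}
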